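\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{diagrams}}
\newtheorem*{thmC}{Theorem \ref{classification}}
\newtheorem*{corD}{Corollary \ref{equivalences}}
\newtheorem*{thmE}{Theorem \ref{threebridge}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Knots all of whose reflection representations are dihedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
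Zentner found knots which are not 2-bridge, but whose meridian-traceless $SU(2)$ representations are all binary dihedral. We show that this phenomenon depends neither on the dimension nor on the field. For a class $\cZ$ of knots containing his, every linear representation which sends meridians to reflections has dihedral image. In particular these knots are $SU(N)$-simple for every $N$. They are alternating and hyperbolic, and infinitely many of them have bridge number four.

We prove that, apart from 2-bridge knots, no other knot has this property among knots of bridge number at most three, or among knots whose branched double cover is a graph manifold. In the latter class we determine all $SU(2)$-simple knots.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with knots whose groups behave like those of 2-bridge knots in all representations generated by reflections. A \emph{reflection} of a finite-dimensional vector space is a linear map $a$ with $a^2=1$ such that $a-1$ has rank one.

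\begin{definition}
A knot is reflection-simple if every representation of its group which sends meridians to reflections, in any dimension and over any field, has dihedral image.
\end{definition}

We count $\Z/2$ as a dihedral group and the unknot as a 2-bridge knot. Two-bridge knots are reflection-simple, since their groups are generated by two meridians. Kronheimer and Mrowka's $SU(N)$ knot homology \cite{KM2} is built from representations which send a meridian to $e^{\pi i/N}$ times a unitary reflection. Call a knot \emph{$SU(N)$-simple} if all of these are dihedral after removing the scalar factor. For $N=2$ this is Zentner's notion \cite{Z1}.

The main theorem of \cite{Z1} provides $SU(2)$-simple knots $L(T(p,q),T(r,s))$ which are not 2-bridge. Their branched double covers are Motegi's unions of two torus knot exteriors \cite{Motegi}, which are $SU(2)$-cyclic, meaning that all $SU(2)$ representations of the fundamental group have cyclic image. In Section \ref{construction} we define a larger class $\cZ$. Its members are of two types, (I) and (II), whose covers have two and four Seifert pieces respectively. Zentner's knots are of type (I).

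\begin{thmA}
Every knot in $\cZ$ is reflection-simple. In particular it is $SU(N)$-simple for every $N$, and its branched double cover is $SU(2)$-cyclic.
\end{thmA}

No semisimplicity is assumed. One consequence is that the Coxeter quotients used in \cite{BBK} to bound bridge numbers from below are all dihedral for these knots. Their bridge numbers are nevertheless as follows.

\begin{thmB}
The knots in $\cZ$ are alternating and hyperbolic. Those of type (I) have bridge number three, and those of type (II) have bridge number four.
\end{thmB}

We then turn to the converse. The constructions (I) and (II), and a degenerate version (III), can also be carried out with tangles in which two parallel strands are tied in a torus knot. With these satellites included, the list is complete already for $SU(2)$.

\begin{thmC}
Let $K$ be a knot whose branched double cover $\Sigma_2(K)$ is a graph manifold. Then $K$ is $SU(2)$-simple if and only if it is 2-bridge or of type (I), (II) or (III).
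\end{thmC}

\begin{corD}
For such a knot the following are equivalent: $K$ is reflection-simple; $K$ is $SU(4)$-simple; $\Sigma_2(K)$ is $SU(2)$-cyclic; $K$ is 2-bridge or belongs to $\cZ$. If $K$ is hyperbolic, they are also equivalent to $K$ being $SU(2)$-simple.
\end{corD}

Thus Zentner's question whether $SU(2)$-simple knots are alternating has a positive answer for hyperbolic knots with graph manifold cover. For 3-bridge knots we can dispense with the hypothesis on the cover.

\begin{thmE}
Let $K$ have bridge number at most three. The following are equivalent: $K$ is reflection-simple; $\pi_1(\Sigma_2(K))$ has no irreducible $SL_2(\C)$ representation; $K$ is 2-bridge or is a knot of type (I) in $\cZ$.
\end{thmE}

The closest earlier results are these. Zhang \cite{Zhang} showed that Montesinos knots with at least three tangles are not $SU(2)$-simple, and Sivek and Zentner \cite{SZ} classified the $SU(2)$-cyclic Seifert fibred spaces. Bascap\`e \cite{Bas} did the same for unions of two Seifert spaces over the disc with two exceptional fibres each. The covers of our knots of type (I) in $\cZ$ appear in his list, and Lemma \ref{three} below extends his way of matching representations along a torus. Cornwell \cite{Cornwell} studied complex reflection representations through Ng's cord ring \cite{Ng}, and made computations for small knots. Our use of central fibres in Proposition \ref{abelian} is Motegi's idea, and the isotopy in Section \ref{diagramsection} is Zentner's.

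\section{Reflection representations and the double branched cover}

Let $G$ be the group of $K$ modulo the square of a meridian $m$. The conjugates of $m$ in $G$ are again called meridians. The index two subgroup $G^+$ is $\pi_1(\Sigma_2(K))$. Its abelianisation has odd order $\det(K)$, and $m$ acts on it by $-1$. So a representation of $G$ has dihedral image whenever the image of $G^+$ is cyclic, and we then call the representation \emph{dihedral}.

We recall two facts from \cite[Section 3]{Z1}. The knot $K$ is $SU(2)$-simple if and only if every homomorphism $G\to SO(3)$ is dihedral. Every $SO(3)$ representation of $G^+$ lifts to $SU(2)$. In particular, $K$ is not $SU(2)$-simple if some homomorphism $G\to SO(3)$ sends two elements of $G^+$ to non-trivial rotations about different axes.

The following construction underlies the relation between the cord ring and $\Sigma_2(K)$ in \cite{Ng,Cornwell}.

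\begin{lemma}\label{four}
If $K$ is $SU(4)$-simple, then $\Sigma_2(K)$ is $SU(2)$-cyclic. If $K$ is reflection-simple, then every $SL_2(\C)$ representation of $G^+$ is abelian.
\end{lemma}

\begin{proof}
Given a representation $\sigma$ of $G^+$ in $SU(2)$ or $SL_2(\C)$, let $G$ act on the quaternions, respectively on their complexification, by
\[
g\cdot x=\sigma(g)\,x\,\sigma(mgm)^{-1}\quad (g\in G^+),\qquad m\cdot x=-\bar x .
\]
Then $m$ acts by a reflection. If this action is dihedral, the image of $\sigma$ is cyclic modulo $\pm1$, and hence abelian.
\end{proof}

For $t\in\R/\Z$ let $\|t\|\in[0,\frac12]$ be its distance from $0$.

\begin{lemma}\label{triangle}
Suppose that $t_1,t_2,t_3\in(0,\frac12]$ satisfy the strict triangle inequalities. Then there are half-turns $a_1,a_2,a_3\in SO(3)$ such that $a_2a_3$, $a_3a_1$, $a_1a_2$ are rotations by $2\pi t_1$, $2\pi t_2$, $2\pi t_3$ about three different axes.
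\end{lemma}

\begin{proof}
Take the half-turns about the vertices of a spherical triangle with sides $\pi t_i$.
\end{proof}

The hypothesis holds if $t_1,t_2\ge\frac13$ and $t_3>\frac16$. Notice that every non-trivial closed subgroup of $\R/\Z$ contains an element with $\|t\|\ge\frac13$.

\section{Elementary tangles and the class $\cZ$}\label{construction}

We cut pairs $(S^3,K)$ along Conway spheres and along tori disjoint from $K$. All groups are taken modulo squares of meridians. The group of a torus $e$ is a lattice $Z_e\cong\Z^2$. The group of a Conway sphere $e$ is $Z_e\rtimes\Z/2$, where $Z_e$ is the group of the torus covering it, and all elements outside $Z_e$ are meridians. We write $Z_e$ additively and put $\Delta(x,y)=|\det(x,y)|$. Any isomorphism between the lattices of two spheres is induced by a glueing, which is unique up to mutation.

We use five kinds of \emph{blocks}.
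\begin{itemize}
\item[(M)] The complement of three balls in $S^3$, each joined to the next by two parallel strands. Its group is
$\langle h,a_1,a_2,a_3\mid a_i^2,\ (a_ih)^2\rangle$.
Put $c_1=a_2a_3$, $c_2=a_3a_1$, $c_3=a_1a_2$. The boundary groups are the $\langle h,a_j,a_k\rangle$, and the $i$-th lattice has basis $h,c_i$.
\item[(P)] A pair of pants times a circle, disjoint from $K$. This is the double cover of (M), with group $\langle h,c_1,c_2,c_3\mid [h,c_i],\ c_1c_2c_3\rangle$.
\item[(R)] A rational tangle.
\item[(S)] A solid torus disjoint from $K$.
\item[(D)] A solid torus with meridian $\mu$ and longitude $\ell$, minus a ball, containing two parallel strands which run once around the solid torus. Its group is
$\langle \mu,\ell,a\mid[\mu,\ell],\ a^2,\ (a\mu)^2\rangle$,
and the lattice of its sphere has basis $\mu$ and $c=\ell a\ell^{-1}a$.
\end{itemize}
Blocks (M) and (P) are \emph{nodes}, with \emph{fibre} $h$. Blocks (R) and (S) are \emph{caps}. A cap kills a primitive vector $\Lambda$ of its boundary lattice, its \emph{slope}. Its \emph{order} at an adjacent node is $\Delta(\Lambda,h)$.

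\begin{definition}
An elementary tangle $A$ is a tangle of one of the following two kinds. It comes with a basis $h_A,\mu_A$ of its boundary lattice and with integers $m_A,g_A$.
\begin{itemize}
\item \emph{Plain.} A node (M) with two caps of slopes $pc_1+p'h$ and $qc_2+q'h$, where $p,q\ge2$ and
\[
\frac{p'}{p}+\frac{q'}{q}=\frac1{m_A},\qquad m_A=\pm\lcm(p,q).
\]
We put $h_A=h$, $\mu_A=c_3$ and $g_A=\gcd(p,q)$.
\item \emph{Doubled.} A block (D) glued to the exterior of a non-trivial torus knot $T(p,q)$ with meridian $\mu$ and longitude $\ell$. We put $m_A=2pq$, $h_A=c+m_A\mu$, $\mu_A=\mu$ and $g_A=1$.
\end{itemize}
\end{definition}

In the homology of the double cover of a plain tangle we have $h_A=m_A\mu_A$. If $g_A=1$, this cover is a torus knot exterior with meridian $\mu_A$ and Seifert fibre $h_A$. For both kinds, the presentations give the following.

\begin{itemize}
\item[(E)] Killing $\mu_A$ in the group of the double cover of $A$ also kills $h_A$, and leaves a cyclic group of order $g_A$.
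\end{itemize}

Next let $s\ge3$ be odd, and let $b\bar b\equiv\pm1 \pmod s$. Let $C$ be a node (M), with fibre $k$ and boundary classes $d,d',d''$, together with a cap of slope $sd''+bk$. Define $\bar C$ in the same way from $\bar b$. The congruence allows us to glue the primed spheres of $C$ and $\bar C$ so that
\begin{equation}\label{middle}
sd'-bk=\pm\bar k,\qquad s\bar d'-\bar b\bar k=\pm k .
\end{equation}

\begin{definition}
Let $A,B$ be elementary tangles. A knot is of type
\begin{itemize}
\item[(I)] if it is $A\cup B$, with $h_A=\pm\mu_B$, $h_B=\pm\mu_A$, and $g_A=1$ or $g_B=1$;
\item[(II)] if it is $A\cup C\cup\bar C\cup B$, with $h_A=\pm d$, $\mu_A=\pm k$, $h_B=\pm\bar d$, $\mu_B=\pm\bar k$, and $g_A=g_B=1$;
\item[(III)] if it is the union of a doubled tangle $A$ and a rational tangle whose slope $\Lambda$ satisfies $\Delta(\Lambda,h_A)=1$.
\end{itemize}
The class $\cZ$ consists of the knots of types (I) and (II) with $A$ and $B$ plain.
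\end{definition}

Suppose that $A,B$ are plain and $g_A=1$. Replacing the cover of $A$ by a solid torus with meridian $h_A-m_A\mu_A$ does not change the homology. It creates no exceptional fibre, because this meridian meets the adjacent fibre $\mu_A$ once. Doing so at one end in case (I), or at both ends in case (II), gives a lens space. Hence the first homology of the double cover is \emph{cyclic}. By Mayer--Vietoris its order is
\[
g_Ag_B\,|m_Am_B\pm1|\quad\text{in case (I)},\qquad s\,|s^2m_Am_B\pm1|\quad\text{in case (II)}.
\]
The construction yields a knot exactly when this number is odd. So $\cZ$ contains infinitely many knots of either type. Zentner's knots are those of type (I) with $g_A=g_B=1$. The first knots of type (II) come from two trefoils and $s=3$, and have determinant $3(324\pm1)$.

\section{Representations of these knots}

We call $h_A$, and where present $h_B,k,\bar k$, the \emph{fibres} of the knot.

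\begin{lemma}\label{kill}
For a knot of type (I), (II) or (III), killing any one fibre in $G^+$ leaves a cyclic group.
\end{lemma}

\begin{proof}
In case (I), property (E) shows that killing one fibre kills the other, and leaves $\Z/g_A*\Z/g_B$. In case (III) the whole boundary lattice dies, and (E) leaves the trivial group.

In case (II), filling the cover of $C$ along $d$ gives a solid torus with meridian $sd'-bk$. So by \eqref{middle} and (E), killing any term of the sequence
\[
h_A,\quad \bar k=\pm\mu_B,\quad h_B,\quad k=\pm\mu_A,\quad h_A
\]
kills the next one. Thus all four die, and so do the groups of the covers of $A$ and $B$. What remains is generated by the middle lattice modulo $k$ and $\bar k$, which is $\Z/s$.
\end{proof}

\begin{prop}\label{abelian}
Knots of types (I), (II) and (III) are $SU(2)$-simple. If $K\in\cZ$, then every homomorphism $G^+\to GL_2(F)$, for any field $F$, has abelian image, and the commutator subgroup of $G^+$ is perfect.
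\end{prop}

\begin{proof}
Let $K\in\cZ$ and $\sigma\colon G^+\to GL_2(F)$. If some fibre maps to a scalar, the image is cyclic modulo scalars by Lemma \ref{kill}, hence abelian. Otherwise we use that the centraliser of a non-scalar matrix is abelian. Each fibre is central in its Seifert piece, so each piece has abelian image. Adjacent pieces share a non-scalar element, so the whole image is abelian.

For the first claim, apply the same argument to an $SU(2)$ lift $\sigma$ of $\rho|_{G^+}$, where $\rho\colon G\to SO(3)$. We only have to check that $\sigma$ is abelian on the cover of a doubled tangle $A$ when $\rho(h_A)\ne1$. The group of this cover is generated by the torus knot group and its conjugate by $a$, both of which contain $\mu$. Their centres contain $f=\ell\mu^{pq}$ and $afa$ respectively, and $h_A=f\,(afa)^{-1}$. The elements $\rho(f)$ and $\rho(afa)$ are conjugate, so both are non-trivial. By (E), $\rho(\mu)$ is non-trivial as well. Hence both subgroups have abelian image, and they lie in the centraliser of $\sigma(\mu)$.

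Finally, let $K\in\cZ$ and suppose that the commutator subgroup is not perfect. Its abelianisation is a finitely generated module over the cyclic group $H=H_1(\Sigma_2(K))$. It has a simple quotient, which is a finite field $F$ on which a generator of $H$ acts as multiplication by some $\zeta$. The corresponding quotient of $G^+$ is a non-abelian extension of $H$ by $F$, so $\zeta\neq1$. The $|H|$-th power of a lift of the generator lies in $F$ and is fixed by $\zeta$, so it vanishes. The extension is therefore $F\rtimes H$. This group maps to the affine group of $F$, a subgroup of $GL_2(F)$, with non-abelian image. That is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Every knot in $\cZ$ is reflection-simple. In particular it is $SU(N)$-simple for every $N$, and its branched double cover is $SU(2)$-cyclic.
\end{theorem}

\begin{proof}
Let $\rho\colon G\to GL(V)$ send meridians to reflections. By Lemma \ref{kill} we may assume that no fibre lies in the kernel. The \emph{root} of a meridian $a$ is the line $\im(\rho(a)-1)$. For a subgroup $H$ put
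\[
U(H)=\sum_{g\in H}\im(\rho(g)-1).
\]
If $H$ is generated by a set of meridians, then $U(H)$ is spanned by their roots.

\emph{Step 1: $U(G)=U(G_e)$, where $G_e$ is the group of the sphere $e=\partial A$.}
Every node has a cap of odd order $n$, since $s,g_A,g_B$ are odd. Say that it is attached along $\langle h,a_2,a_3\rangle$, and let $a$ be $a_2$ or $a_3$. The group of the cap is generated by the two meridians $a$ and $az$, where $z$ generates its translation subgroup and $h=z^n$. We claim that
\[
U\langle a,az\rangle=U\langle a,ah\rangle .
\]
If $a$ and $ah$ have different roots, this holds for dimension reasons. If they have the same root, that line is $\im(\rho(h)-1)$, because $\rho(h)\ne1$. It is therefore invariant under $z$. As $n$ is odd, $az$ is conjugate to $ah$ by a power of $z$, and so it has the same root. This proves the claim.

It follows that the group of the node has the same $U$ as each of its other two boundary groups $\langle h,a_1,a_2\rangle$ and $\langle h,a_1,a_3\rangle$. Passing along the chain of nodes completes Step 1.

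\emph{Step 2: $\dim U(G)\le2$, possibly after replacing $\rho$ by its dual.}
Suppose that $\rho(\gamma)-1$ has rank two for some $\gamma\in Z_e$. For any meridian $a\in G_e$, the element $\gamma$ is the product of the meridians $a$ and $a\gamma$. So their roots span the plane $\im(\rho(\gamma)-1)$, and this plane is $U(G_e)$.

Otherwise any two meridians of $G_e$ have the same root or the same fixed hyperplane. Then either all have the same root, or all have the same fixed hyperplane. Dualising interchanges these two cases, and Step 1 applies to the dual representation as well.

\emph{Step 3.} Put $U=U(G)$. The group $G^+$ acts trivially on $V/U$. By Proposition \ref{abelian} it acts on $U$ through an abelian group. So its commutator subgroup maps into the abelian group $1+\operatorname{Hom}(V/U,U)$. Being perfect, it maps trivially. Hence $\rho(G^+)$ is a quotient of the cyclic group $H_1(\Sigma_2(K))$, and $\rho$ is dihedral.

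The last assertion follows from Lemma \ref{four}.
\end{proof}

\section{Diagrams, bridge numbers}\label{diagramsection}

We describe diagrams by their Tait graphs, regarded as planar electrical networks whose edges have conductance $\pm1$. A network with only positive edges gives an alternating diagram. A tangle is a network with two terminals, and we draw a rational tangle as a single edge labelled by its conductance. This identifies the slopes on its boundary with $\mathbb Q\cup\{\infty\}$. Seen from the complementary tangle, slopes change sign. The fibre of a parallel connection, written $\parallel$, has slope $\infty$. The fibre of a series connection has slope $0$.

\begin{theorem}\label{diagrams}
The knots in $\cZ$ are alternating and hyperbolic. Those of type (I) have bridge number three, and those of type (II) have bridge number four.
\end{theorem}

\begin{proof}
Mutants of alternating knots are alternating \cite{Menasco}, so for the first claim we work up to mutation.

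Pulling a strand across a tangle $X$ turns a triangular face with sides $1,-1,X$ into a star. The edges of the star, at the respective opposite vertices, are $-1,1,-1/X$. Let $N(y_1,y_2,y_3,y_4)$ be the complete graph on vertices $1,2,3,4$, with edges
\[
[13]=[24]=1,\quad [12]=y_1,\quad [34]=y_2,\quad [23]=y_3,\quad [14]=y_4 .
\]
Here $y_4$ may be any tangle. Write $[12]$ as $(1+y_1)\parallel(-1)$, and turn the face $123$ into a star with centre $o$. Then turn the star at the vertex $2$ into a triangle. The result is the triangle with sides
\begin{equation}\label{network}
[o4]=\frac{y_2}{1+y_2}\parallel\frac{-1}{1+y_1},\qquad [1o]=-\frac{1+y_3}{y_3},\qquad [14]=1\parallel y_4 .
\end{equation}

Draw $A$ with $h_A=\infty$ and $\mu_A=0$. It is a parallel connection of two non-integral conductances with sum $\pm1/m_A$. After moving integer twists from one to the other, they lie in $(0,1)$ and $(-1,0)$. So $A$ is the side $[o4]$ for some $y_1,y_2>0$. In case (I), $B$ is in the same way a series connection of resistances in $(0,1)$ and $(-1,0)$. It forms the other two sides for some $y_3,y_4>0$, and $K$ is alternating.

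In case (II), the cap of $C$ can be taken to be $[1o]$, with $y_3>0$. Then $y_4$ is the tangle $W=\bar C\cup B$. By \eqref{middle}, $\bar k$ has slope $(1+y_3)/y_3$ on the boundary of $[14]$, where $k$ has slope $0$. So on the boundary of $y_4$ the pair $(\bar k,k)$ has slopes $(1/y_3,-1)$. We need a positive network for $W$ with this framing.

Apply the same reasoning starting from $B$. It exhibits $W$ as a network $N$ with its last edge removed and all other edges positive. In this diagram $\bar k$ has slope $1$ and $k$ has negative slope. Adding unit edges in parallel or in series changes slopes by a composite $\varphi$ of the maps $x\mapsto x+1$ and $x\mapsto x/(1+x)$. We can arrange that $\varphi(1)=1/y_3$. The resulting framing differs from the required one by twists about $\bar k$. In both framings $k$ lies in the complement of $\varphi([0,\infty])$. This is an open interval between consecutive Farey neighbours of $1/y_3$, and non-trivial twists move it off itself. So the framings agree, and $K$ is alternating.

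The fibres of adjacent Seifert pieces of $\Sigma_2(K)$ differ. So $\Sigma_2(K)$ is irreducible, with two or four JSJ pieces. Hence $K$ is prime and is not a torus knot, and it is hyperbolic by \cite{Menasco}. It is not 2-bridge. A manifold of Heegaard genus two has at most three JSJ pieces \cite{Ko2}, so knots of type (II) are not 3-bridge either.

For the upper bounds, view \eqref{network} as a diagram with four boxes $X_1,X_2,Y_1,Y_2$. Two strands join $X_1$ to $X_2$, two join $Y_1$ to $Y_2$, and one joins each $X_i$ to each $Y_j$. Stack the boxes in the order $X_1,Y_1,X_2,Y_2$. They receive $0,1,3,4$ strands from below, and rational tangles in these positions can be drawn with $2,1,0,0$ minima. This gives three minima in case (I). In case (II), take $Y_2=W$, so that $A\cup C$ has three minima. Then use $A\cup C$ as the lowest box in the corresponding picture for $B$. This adds one more minimum.
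\end{proof}

\section{Graph manifolds and block decompositions}

\begin{lemma}\label{cables}
The following are not $SU(2)$-simple: composite knots, torus knots $T(p,q)$ with $|p|,|q|\ge3$, and cables of non-trivial knots with winding number $p\geq3$.
\end{lemma}

\begin{proof}
Every non-trivial knot has an irreducible traceless representation \cite[Corollary 7.17]{KM1}. For a composite knot, choose one on each summand and rotate one of them about the axis of the common meridian. A generic rotation gives a non-dihedral representation.

Let $K$ be the $(p,q)$-cable of a possibly trivial knot $J$, with $p\ge3$. The cable space is a node (P) with a cap of order $p$ on its first boundary. We may take $c_2$ to be the meridian of $K$. The third boundary is that of the exterior $E_J$, where $h=q\mu+p\ell$. We send $h$ to $1$ and apply Lemma \ref{triangle} with $t_2=\frac12$.

If $|q|\ge3$, choose $t_1\in\frac1p\Z$ and $t_3\in\frac1q\Z$ in $[\frac14,\frac12)$. They are not both $\frac14$, so the lemma applies. The representation extends over $E_J$ with abelian image. It is not dihedral, since its image contains two rotations of order greater than two about different axes.

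Let $|q|\le2$ and let $J$ be non-trivial. By \cite[Theorem 7.1]{Z2}, the pairs of holonomy angles of $(\mu,\ell)$ in $SU(2)$ representations of $E_J$ contain an essential closed curve in the cylinder $[0,\pi]\times\R/2\pi\Z$. This curve meets the arc
\[
\pi(pt-1,\,-qt),\qquad 1/p\le t\le 2/p,
\]
which joins the two boundary circles. The representation at an intersection point does not kill $\ell$. So it is not metabelian, and hence not binary dihedral. In $SO(3)$ it kills $h$, and sends $c_3$ to a rotation by $2\pi\|t\|$ with $\|t\|\ge1/p$. Lemma \ref{triangle} with $t_1=\lfloor p/2\rfloor/p$ extends it to $G$.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that $K$ is $SU(2)$-simple and not 2-bridge, and that $\Sigma_2(K)$ is a graph manifold. Then $(S^3,K)$ can be cut into blocks so that caps adjacent to nodes have order at least $2$. The torus of each block (D) is essential in the complement of $K$, and bounds a non-trivial knot exterior with meridian $\mu$ and longitude $\ell$. These companion exteriors are built from torus knot exteriors, cable spaces and composing spaces, and they contain all blocks (P) and (S).
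\end{lemma}

\begin{proof}
By Lemma \ref{cables}, $K$ is prime. Consider the orbifold with cone angle $\pi$ along $K$. By the toric splitting theorem \cite{BS1} and the orbifold theorem \cite{BP}, it splits along Conway spheres and tori into geometric pieces. None is hyperbolic. Sol geometry is excluded because $H_1(\Sigma_2(K))$ has odd order. If the splitting is empty, $K$ is a torus knot or a Montesinos knot \cite{Dunbar}. So all pieces are Seifert fibred orbifolds; we use the description of these in \cite{BS2}. The pieces disjoint from $K$ make up knot exteriors of the stated kind.

If $K$ is a fibre, it is a torus knot or a cable. By Lemma \ref{cables} it is then a cable with winding number two. Such a knot is a union of blocks (R) and (D) with a companion exterior.

Otherwise $K$ lies over mirror arcs in the boundary of the bases. Let $F$ be the base of a piece meeting $K$. Over an arc in $F$ with both ends on mirrors lies a 2-sphere, which must separate $S^3$. So $F$ is planar and orientable, and only one of its boundary circles contains mirrors. There is no interior cone point, since an arc from it to a mirror would give a punctured lens space in $S^3$. Cutting $F$ along arcs with ends on mirrors therefore decomposes the piece into blocks (M), (R) and (D). The caps adjacent to nodes correspond to corners of $F$, and so have order at least $2$. The blocks (D) correspond to the remaining boundary circles.
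\end{proof}

\section{Characters}\label{characters}

Let $K$ be an $SU(2)$-simple knot cut into blocks, with companion exteriors as above. The blocks are the vertices of a tree, whose edges are the cutting surfaces. Each edge bounds two \emph{branches}. Homomorphisms from the groups of the blocks to $SO(3)$ can be assembled into one from $G$ as soon as their restrictions to each edge are conjugate.

A \emph{character} of a union of blocks is a family of homomorphisms $\chi\colon Z_e\to\R/\Z$, one for each of its edges, subject to the following conditions.
\begin{itemize}
\item It kills the slope of each cap.
\item At a node, $\chi(h)$ is the same on all three edges, and $\sum\chi(c_i)=0$.
\item At a block (D), $\chi(\mu)$ is the same on both edges, and $\chi(c)=2\chi(\ell)$.
\end{itemize}
A character defines a \emph{standard} representation in $SO(3)$. An element $\gamma\in Z_e$ rotates by $2\pi\chi(\gamma)$ about the vertical axis, and meridians are horizontal half-turns. In particular, the values of a character of the whole tree have order dividing the odd number $\det(K)$.

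We say that a vector of $Z_e$ \emph{cuts out} the characters of $Z_e$ which kill it. Two independent vectors $x,y$ together cut out a group of order $\Delta(x,y)$. Suppose that on two edges of a node we allow the characters cut out by $o_1c_1+b_1h$ and $o_2c_2+b_2h$, where $(o_1,o_2)\neq(0,0)$. Then the characters arising on the third edge are cut out by
\begin{equation}\label{rule}
\frac{o_1o_2\,c_3-(o_1b_2+o_2b_1)\,h}{\gcd(o_1,o_2)} .
\end{equation}
A block (D) likewise turns a set cut out by one non-zero vector into another such set.

By induction, the characters of a branch restrict on its edge to the set cut out by a non-zero vector $\Lambda$. We call $\Delta(\Lambda,h)$ the \emph{order} of the branch at the adjacent node. At most one of the three orders at a node is even, zero included. Indeed, two even orders would give a character of the whole tree with $\chi(h)=0$ and $\chi(c_1)=\chi(c_2)=\frac12$. This also shows that \eqref{rule} applies at each step of the induction. In this section, any branch whose vector $\Lambda$ is primitive may be treated as a cap.

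A node \emph{faces} one of its edges if the orders at its other two edges both differ from $1$. A branch has \emph{torsion} if it has a non-zero character vanishing on its bounding edge.

\begin{lemma}\label{three}
\begin{itemize}
\item[(a)] At each node at least one order equals $1$.
\item[(b)] The two branches at an edge do not both have torsion.
\item[(c)] Let two nodes $u,w$ face each other along the path joining them. Then every character of the part between them which kills the fibres $h_u$ and $h_w$ vanishes on the first and last edges of the path.
\end{itemize}
\end{lemma}

\begin{proof}
A branch of order different from $1$ has a character with $\chi(h)=0$ and $\|\chi(c_i)\|\ge\frac13$. If there are three such branches at a node, use their standard representations together with Lemma \ref{triangle} at the node. The result is not dihedral. This proves (a).

In (b), the two standard representations send the edge group into a group generated by one horizontal half-turn. Conjugating one of them by a quarter-turn about that axis gives a non-dihedral representation.

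In (c), the characters in question form a compact abelian group. Evaluation on the classes $c_i$ of the first and last edges gives homomorphisms $\varphi_u,\varphi_w$ to $\R/\Z$. Suppose that both are non-zero. In a non-trivial closed subgroup of $\R/\Z$, the set $\|t\|\le\frac16$ has Haar measure at most $\frac12$, and less if the subgroup is infinite. So the sets $\|\varphi_u\|\le\frac16$ and $\|\varphi_w\|\le\frac16$ have measure at most $\frac12$. If both measures equal $\frac12$, the sets share an open subgroup. Hence some character lies in neither set. Lemma \ref{triangle} applied at both $u$ and $w$ now gives a non-dihedral representation.

So, say, $\varphi_u=0$. Each of our characters then vanishes on the first edge, and extends by zero beyond it. By (a), the branch of $w$ containing $u$ has order $1$. Hence the character vanishes on the last edge too.
\end{proof}

For the rest of this section we assume that there are at least two nodes, and that every cap is adjacent to a node and has order at least $2$. A \emph{leaf} is a node with two caps. Consider a path from a leaf to a leaf, drawn from left to right. Each interior node has a left, a right and a side order. The path is \emph{good} if no side order is zero. Since a node has at most one zero order, any path avoiding caps and without zero side orders extends to a good path.

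Fix a good path. By \eqref{rule}, a vector on one of its edges can be \emph{transported} to any other. The new vector cuts out those characters which extend, over the intervening blocks and their side branches, to a character killing the old one. Because side orders are non-zero, every character of an edge extends along the path, and transport preserves linear independence. We write $\Lambda^-$ and $\Lambda^+$ for the vectors of the left and right branches of an edge, and $H_u$ for the transport of the fibre $h_u$.

Call a node \emph{marked} if it faces right or left. The left leaf faces right, and the right leaf faces left. We will repeatedly use the following fact and its mirror image.

\begin{itemize}
\item[(V)] Let the edge $e$ lie to the left of $e'$, with no right-facing node in between. Then a character of the left branch of $e'$ which vanishes on $e'$ also vanishes on $e$.
\end{itemize}
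At a node this holds because the left order or the side order is $1$. At a block (D) it holds because characters of the companion exterior kill $\ell$.

A marked node is \emph{proper} if none of its orders is zero. Leaves are proper. On the right edge of a proper right-facing node $u$ we have $\Delta(\Lambda^-,h_u)\geq3$, this number being the least common multiple of the other two orders. If $u$ is not proper, its left order is zero, and the left branch of its right edge has torsion.

\begin{lemma}\label{growth}
Let $u$ be a proper right-facing node. Suppose that the next marked node $v$ faces left, and let $w$ be a left-facing node beyond $v$. Then the left branch of the left edge of $w$ has torsion, and there is a right-facing node between $v$ and $w$. If $x$ is the last such node, the left branch of its right edge has torsion.

If $x$ is the only such node, the side orders satisfy $s_v\le s_x$. In the case of equality, $H_w=\pm h_v$ on both edges of the path at $v$.
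\end{lemma}

\begin{proof}
Let $e,e'$ be the left and right edges of $v$. By Lemma \ref{three}(c) and the mirror image of (V), both $(H_u,h_v)$ and $(H_u,H_w)$ are bases of $Z_e$. The left order of $v$ is $1$. So on $e$ we can write
\[
\Lambda^-=\pm H_u+Mh_v,\qquad H_w=\pm h_v+nH_u .
\]
On the right edge of $u$, at least three characters kill $\Lambda^-$ and $h_u$. They extend to $e$, and remain distinct there by (V). Hence $|M|\ge3$.

Let $r=\Delta(H_w,h_v)$ and $N=\Delta(\Lambda^-,H_w)$, both computed on $e'$. Formula \eqref{rule} gives
\[
|n|=\lcm(r,s_v),\qquad N=\gcd(r,s_v)\,|Mn\pm1| .
\]
Thus $N\ge s_v>1$. Equality holds only if $r=0$, and then $H_w=\pm h_v$ on $e$ and on $e'$.

These $N$ characters of $Z_{e'}$ extend to characters of the left branch of $w$ which kill $h_w$. They vanish on the left edge of $w$, since the left order of $w$ is $1$. By (V) the node $x$ exists, and they vanish on its right edge. On the left edge of $x$ they therefore lie in a group of order $s_x$. If $x$ is the only right-facing node between $v$ and $w$, they are still distinct there by (V). So $N\le s_x$.
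\end{proof}

\begin{lemma}\label{words}
A good path has either two marked nodes $u,w$, or four marked nodes $u,v,x,w$ facing right, left, right, left. In the second case $s_v=s_x$, and $H_w=\pm h_v$ at $v$, and $H_u=\pm h_x$ at $x$.
\end{lemma}

\begin{proof}
Let $v$ be the first left-facing node, and $u$ the marked node preceding it. Suppose that $u$ is not proper. Then $v$ is proper by Lemma \ref{three}(b), and the left leaf precedes $u$. The mirror image of Lemma \ref{growth} gives a left-facing node before $u$, which is absurd. So $u$ is proper. In the same way, if $x$ is the last right-facing node, the next marked node $w$ is proper.

If $x=u$, then Lemma \ref{growth} and its mirror image exclude any further marked nodes.

Otherwise let $w'$ be the second left-facing node, and $x'$ the last right-facing node before it. By Lemma \ref{growth}, the left branch of the right edge of $x'$ has torsion. If $x'\ne x$, the mirror image of the lemma, applied to $w,x,x'$, shows that the right branch of this edge has torsion too. This contradicts Lemma \ref{three}(b). So $x'=x$ and $w'=w$.

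There is now no left-facing node between $v$ and $x$. By the mirror image of Lemma \ref{growth} there is no right-facing one either. The lemma and its mirror image give $s_v\le s_x\le s_v$, and hence the stated equalities. Since $w$ is proper, $\Lambda^+$ is independent of $H_w=\pm h_v$, so $v$ is proper. Likewise $x$ is proper. One more application of Lemma \ref{growth} and its mirror image excludes marked nodes after $w$ and before $u$.
\end{proof}

\begin{lemma}\label{bases}
Let $u,w$ be the ends of a good path. On each of its edges $H_u$ and $H_w$ are independent, and
\[
\Lambda^-=\pm H_u+MH_w,\qquad \Lambda^+=\pm H_w+M'H_u,\qquad |M|,|M'|\ge3 .
\]
\end{lemma}

\begin{proof}
A character of the left branch of $w$ which kills $h_w$ vanishes on the last edge. It also vanishes on the first edge. With two marked nodes this is (V). With four, it kills $H_w=\pm h_v$, so it vanishes on the left edge of $v$, and (V) applies from there. The mirror statement holds as well.

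Fix an edge $e$. Let $T$ be the finite group of restrictions to $e$ of characters vanishing on both end edges. By the preceding paragraph and Lemma \ref{three}(c), each of the pairs $(H_u,H_w)$, $(\Lambda^-,H_w)$ and $(H_u,\Lambda^+)$ cuts out exactly $T$. So they are bases of the same sublattice. This gives the formulas, with $|M|$ the index of $T$ in the finite group cut out by $\Lambda^-$ and $H_u$.

Take three characters of the first edge which kill $\Lambda^-$ and $h_u$, and extend them to $e$. Suppose that the difference of two of them lies in $T$. After subtracting a character vanishing on both end edges, it vanishes on $e$ and extends by zero to the right. By the first paragraph it vanishes on the first edge, a contradiction. So $|M|\ge3$, and similarly $|M'|\ge3$.
\end{proof}

\begin{prop}\label{line}
No node has two orders equal to $1$. All blocks other than caps lie on a single good path, and all nodes on it are marked.
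\end{prop}

\begin{proof}
Let an interior node of a good path have fibre $h$, and left, right and side orders $o_L,o_R,s$. We make three observations.

(i) \emph{We have $\max(o_L,o_R)\ge2$.} Let $l=\Delta(H_u,h)$ on the left edge and $r=\Delta(H_w,h)$ on the right edge. By independence they are not both zero. By Lemma \ref{bases} and \eqref{rule},
\[
o_L\ge3\lcm(r,s)-l\ge 3r-l,\qquad o_R\ge 3l-r ,
\]
and the claim follows.

(ii) \emph{The triple $(o_L,s,o_R)$ is not $(1,1,0)$.} Otherwise $\Lambda^+=th$ on the right edge, and $\Delta(\Lambda^-,\Lambda^+)=|t|$. But by Lemma \ref{bases} this number is $|MM'\pm1|\,\Delta(H_u,\Lambda^+)\geq8|t|$.

(iii) \emph{If the node is marked, its orders are $1$, $s$, and a number which is at least $3s$.} By symmetry we may assume that it is the node $v$ of Lemma \ref{words}. On its right edge $H_w=\pm h$ and $\Delta(H_u,h)=s$. So $o_R=|M'|s$.

Now consider a node with no adjacent cap. A good path passes through any two of its edges, provided that the third order is non-zero. By (i) and (ii), it cannot have two orders equal to $1$. So by Lemma \ref{three}(a) its orders are $1,o_2,o_3$ with $o_2,o_3\neq1$, and we may assume $o_2\ne0$. Taking $o_2$ as side order, (iii) gives $o_3\ge3o_2$. Taking $o_3$ as side order then gives $o_2\ge3o_3$, which is absurd.

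Hence every node has a cap. So the blocks other than caps form a path, whose side orders are at least $2$. By (i) every node on it is marked.
\end{proof}

\section{The classification}

\begin{theorem}\label{classification}
Let $K$ be a knot whose branched double cover $\Sigma_2(K)$ is a graph manifold. Then $K$ is $SU(2)$-simple if and only if it is 2-bridge or of type (I), (II) or (III).
\end{theorem}

\begin{proof}
One direction is Proposition \ref{abelian}. For the other, let $K$ be $SU(2)$-simple and not 2-bridge, and decompose it by Lemma \ref{blocks}.

\emph{Case 1: no block (D) is adjacent to a cap.} A single node with three caps contradicts Lemma \ref{three}(a). So Proposition \ref{line} applies, and the nodes are $u,w$ or $u,v,x,w$ as in Lemma \ref{words}. Let $h$ be the fibre of the second node. On its left edge, Lemma \ref{three} gives
\begin{equation}\label{second}
\Delta(H_u,h)=\Delta(\Lambda^-,h)=1 .
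\end{equation}

Suppose that the first two nodes lie in one companion exterior. Then they form the exterior of a torus knot $T(p,q)$ and a cable space. So $H_u=pq\mu+\ell$, $\Lambda^-=\ell$ and $h=a\mu+b\ell$ with $|b|\ge2$. This contradicts \eqref{second}. Hence each companion exterior is a single leaf, that is, a torus knot exterior.

The left end of the tree is therefore a doubled elementary tangle, or a node (M) with two caps. In the latter case we may take $c_3=\pm h$, and \eqref{second} and \eqref{rule} say that it is a plain elementary tangle. Call this tangle $A$. In both cases $H_u=\pm h_A$ and $\Lambda^-=\pm(h_A-m_A\mu_A)$. As $|m_A|\ge3$, equation \eqref{second} forces $h=\pm\mu_A$. The same applies to the right end $B$.

With two nodes, Lemma \ref{three}(b) shows that $g_A=1$ or $g_B=1$, so $K$ is of type (I).

With four nodes, $v$ and $x$ are adjacent nodes (M), with caps of the same order $s$. The equalities of Lemma \ref{words} are \eqref{middle}. There is then a character of order $s$ which is supported on $C\cup\bar C$ and vanishes on its boundary. So $s$ is odd, and $g_A=g_B=1$ by Lemma \ref{three}(b). Thus $K$ is of type (II).

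\emph{Case 2: $K$ consists of a cap of slope $a\mu+bc$, a block (D) and a companion exterior $E_J$.} Here $a$ is odd, since otherwise there is a character with $\chi(\mu)=\frac12$. Also $b\neq0$, since $K$ is knotted. The first two blocks form a branch with primitive vector $a\mu+2b\ell$, which we treat as a cap.

If $J=T(p,q)$, this cap has order $|a-2bpq|$, which must be $1$ by Lemma \ref{three}(a). So $K$ is of type (III).

Suppose that $J$ is not a torus knot. If $J$ is composite, the cap has order $2|b|\ge2$. If $J$ is a $(p,q)$-cable, it has the odd order $|a-2bpq|$. When this equals $1$, we absorb the cable space into the cap, whose vector becomes $a\mu+2bp^2\ell$ on the next torus. The next fibre is $\mu$ or $n\mu+\ell$ for some integer $n$. So the new order is $2|b|p^2$ or $|2bp(q-pn)\pm1|$, and both are at least $3$.

In every case we reach a tree all of whose caps have order at least $2$. By Lemma \ref{three}(a) it has at least two nodes. A composing space would have two orders equal to $1$, so by Proposition \ref{line} there is none. The tree therefore begins with a torus knot exterior and a cable space. This contradicts \eqref{second} as before.
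\end{proof}

\begin{corollary}\label{equivalences}
For such a knot the following are equivalent: $K$ is reflection-simple; $K$ is $SU(4)$-simple; $\Sigma_2(K)$ is $SU(2)$-cyclic; $K$ is 2-bridge or belongs to $\cZ$. If $K$ is hyperbolic, they are also equivalent to $K$ being $SU(2)$-simple.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{four}, the fourth condition implies the first, the first the second, and the second the third. The third implies that $K$ is $SU(2)$-simple. If $K$ is hyperbolic, no block (D) occurs in Lemma \ref{blocks}. So it remains to show that $\Sigma_2(K)$ is not $SU(2)$-cyclic when the preceding proof produces a doubled tangle $A$.

The complementary branch of $A$ has vector $\pm\mu_A+Mh_A$ with $M\ne0$. This follows from Lemma \ref{bases} in Case 1, and from $b\ne0$ in Case 2. The cover of $A$ contains two copies $E_1,E_2$ of the exterior of $T(p,q)$. Consider the characters of $\Sigma_2(K)\setminus E_1$ which kill the Seifert fibre of $E_1$. They satisfy $\chi(h_A)=pq\,\chi(\mu)$, and $\chi(\mu)$ can be any solution of $(Mpq\pm1)\chi(\mu)=0$. Choose one with $\|\chi(\mu)\|\ge\frac13$. Lemma \ref{triangle} extends the corresponding representation over $E_1$, and its lift to $SU(2)$ is not abelian.
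\end{proof}

\section{Three-bridge knots}

We use the following results on Dehn fillings of a cusp of a hyperbolic manifold.
\begin{itemize}
\item Two fillings with cyclic fundamental group have distance at most $1$ \cite{CGLS}.
\item A toroidal filling has distance at most $2$ from an $S^3$ filling \cite{GL}, and at most $4$ from a lens space filling \cite{Lee}.
\item If there is a second cusp, any two non-hyperbolic fillings have distance at most $5$ \cite{Go1,Go2}.
\item Every filling strictly decreases the simplicial volume, and the set of simplicial volumes is well-ordered \cite[Chapter 6]{Thurston}.
\end{itemize}

\begin{theorem}\label{threebridge}
Let $K$ have bridge number at most three. The following are equivalent: $K$ is reflection-simple; $\pi_1(\Sigma_2(K))$ has no irreducible $SL_2(\C)$ representation; $K$ is 2-bridge or is a knot of type (I) in $\cZ$.
\end{theorem}

\begin{proof}
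Call a closed 3-manifold \emph{admissible} if its first homology has odd order and its group has no irreducible representation in $SL_2(\C)$, or equivalently in $PSL_2(\C)$. By Lemma \ref{four}, Theorem \ref{diagrams} and Corollary \ref{equivalences}, it suffices to show that an admissible manifold of Heegaard genus at most two is a graph manifold.

Let $Y$ be a counterexample of least simplicial volume. It is irreducible and not hyperbolic, so it is toroidal and has a hyperbolic piece. Kobayashi \cite{Ko1} lists the toroidal manifolds of genus two. Those with a non-separating torus, or with a piece fibred over the M\"obius band, have non-zero $\Z/2$ homology. Those with a piece fibred over the disc with three exceptional fibres have a triangle group as a quotient, and are not admissible by Lemma \ref{triangle}. Two possibilities remain. In both, $N$ and $N'$ are fibred over the disc with two exceptional fibres.
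\begin{itemize}
\item[(1)] $Y=N\cup M$. Here $M$ is hyperbolic of tunnel number one, and its filling $M(h)$ along the fibre of $N$ has Heegaard genus at most one.
\item[(2)] $Y=N\cup X\cup N'$. Here $X$ is a hyperbolic 2-bridge link exterior, whose meridians are the fibres of $N$ and $N'$.
\end{itemize}

Let the exceptional fibres of $N$ have orders $p,q$, and put $g=\gcd(p,q)$. Killing the boundary group of $N$ leaves $\Z/g$, so $g$ is odd. The kernel of $H_1(\partial N)\to H_1(N)$ is generated by $t\lambda$, where $\lambda$ is primitive, $t$ divides $g$, and
\[
t\,\Delta(\lambda,h)=\lcm(p,q)\ge3 .
\]
Consider a $PSL_2(\C)$ representation of $Y\setminus N$ which kills $t\lambda$. As $t$ is odd, it sends the boundary group into a connected abelian subgroup. That subgroup is divisible, so the representation extends over $N$. In particular, the filling of $Y\setminus N$ along $\lambda$ is admissible.

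In case (2), $\pi_1(Y)$ maps onto $\Z/g*\Z/g'$, so we may assume that $g'=1$. Then $\lambda'$ has distance at least $6$ from the meridian, and $M=X(\lambda')$ is hyperbolic. It has tunnel number one, and $M(h)$ is a surgery on the unknot. So it suffices to exclude an admissible manifold as in (1) whose simplicial volume is at most that of $Y$.

Suppose that $t\ge3$. Fill $M$ along $\lambda$ and give the core cone angle $2\pi/t$. Since $M$ is hyperbolic and closed surfaces meet the core evenly, this orbifold is irreducible and atoroidal. So it is geometric \cite{BP}. It is not Seifert fibred, as the core would be a fibre. Thus it is hyperbolic, or it is spherical or Euclidean without an invariant fibration. In the last two cases its group maps onto the tetrahedral, octahedral or icosahedral group. In every case we obtain an irreducible representation killing $t\lambda$, a contradiction.

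So $t=1$. By minimality $M(\lambda)$ is a graph manifold. Being admissible, it is neither a sum of two lens spaces nor Seifert fibred with three exceptional fibres. Its group is not cyclic, since $\Delta(\lambda,h)\ge3$. Hence it is toroidal.

By Lemma \ref{triangle} applied to $N$, the core of $M(h)$ is null-homologous. Therefore $\pi_1(N\cup M)$ maps onto $\Z/g*H_1(M(h))$. So $H_1(M(h))$ is finite, and it is trivial if $g>1$. If $g>1$, then $M(h)=S^3$ lies at distance at least $3$ from a toroidal filling. If $g=1$, then $M(h)$ is $S^3$ or a lens space, at distance $pq\ge6$ from a toroidal filling. Both are impossible.
\end{proof}

\section{Non-degeneracy and instanton knot Floer homology}

Zentner expected his knots to satisfy the genericity hypothesis \cite[Hypothesis 7.2]{Z1}. Its cohomological condition holds for the whole class $\cZ$.

\begin{prop}
Let $K\in\cZ$, and let $\rho$ be an $SU(N)$ representation sending a meridian $m$ to $e^{\pi i/N}$ times a reflection. Then the restriction map
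\[
H^1(S^3\setminus K;\mathfrak{su}(N)_\rho)\to H^1(m;\mathfrak{su}(N)_\rho)
\]
is injective. For $N=2$ it is an isomorphism of one-dimensional spaces.
\end{prop}

\begin{proof}
A class in the kernel is represented by a cocycle vanishing on $m$, so it comes from $H^1(G;\mathfrak{su}(N)_\rho)$. The commutator subgroup of $G^+$ has finite index in $G$. It acts trivially by Theorem \ref{main}, and it is perfect by Proposition \ref{abelian}. So this cohomology group vanishes. For $N=2$ the target is one-dimensional, and the source is non-zero by Poincar\'e duality.
\end{proof}

\section{Discussion}

The hypothesis on $\Sigma_2(K)$ cannot be removed from Theorem \ref{classification}. The knot $8_{18}$ is $SU(2)$-simple and has hyperbolic branched double cover; see \cite{Cornwell} and the last section of \cite{Z1}. Nor can reflections be replaced in Theorem \ref{main} by involutions $a$ for which $a-1$ has rank two.

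\begin{example}
\upshape
Take $L(T(2,3),T(2,3))$, so that $m_A=m_B=6$, $h_A=\mu_B$ and $h_B=\mu_A$. Let $\chi_1,\chi_2$ take the values $(\frac7{34},0)$ and $(\frac7{34},\frac8{34})$ on $(h_A,\mu_A)$. Let $W_1,W_2$ be the 2-dimensional representations of the sphere group induced from them.

The trefoil group has an irreducible $SU(2)$ representation with meridian eigenvalues $e^{\pm4\pi i/17}$, and it sends the fibre to $-1$. Twist it by the character sending the meridian to $e^{4\pi i/17}$. The result restricts to $\chi_1\oplus\chi_2$ on the boundary. Inducing it shows that $W_1\oplus W_2$ extends over $A$.

On the other side, $W_2$ extends over $B$ because $\chi_2(h_B-6\mu_B)=0$. Moreover $W_1\oplus\C$ extends over $B$, by the negatives of the half-turns of Lemma \ref{triangle} for $(\frac12,\frac13,\frac7{34})$. So $W_1\oplus W_2\oplus\C$ extends to a non-dihedral representation $G\to U(5)$, in which meridians have a 2-dimensional $(-1)$-eigenspace.
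\end{example}

We have not been able to decide the converse of Theorem \ref{main} in full generality.

\begin{question}
Is every reflection-simple knot either 2-bridge or a member of $\cZ$?
\end{question}

By Lemma \ref{four}, Corollary \ref{equivalences} and Theorem \ref{threebridge}, a counterexample would have bridge number at least four. Its branched double cover would be toroidal and would contain a hyperbolic piece.

\end{document}
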